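# Global Hamiltonian dynamics of crossing light-like shells with spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase space of any finite number $N$ of self-gravitating, spherically symmetric light-like shells is reduced completely with respect to the constraints. The shells may cross, and no restriction is placed on horizons, trapped regions or Einstein–Rosen throats. The reduced space is a convex open subset of $\mathbb R^{2N}$ with the canonical symplectic form. The ADM mass is a continuous, piecewise smooth function on it. Its flow exists for all times and contains the exchange of energy at the crossings, which answers a question of Hájíček and Kouletsis. The main step is to show that each of these space-times has exactly one spherical maximal slice for every time at infinity. In the absence of a throat the Hamiltonian also has an elementary closed form, whose one-shell case is that of Kijowski and Czuchry.

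## 1. Introduction

A thin shell is one of the few sources whose gravitational back-reaction can be treated exactly. In spherical symmetry only finitely many degrees of freedom survive, and light-like shells have therefore become standard models of classical and quantum collapse. Their canonical quantization requires the reduced phase space and a Hamiltonian on it.

The junction conditions for light-like shells are due to Barrabès and Israel [2], and the rule for a crossing to Dray, 't Hooft and Redmount (DTR) [3]. The canonical theory of one shell was developed in [4–6]. For one shell with a flat interior, Kijowski and Czuchry [1] obtained

$$\Omega=\tfrac12\,\delta\mu\wedge\delta\rho,\qquad H=\tfrac12\sqrt\rho\,(1-e^{-2\mu}).\tag{1}$$

Here $\sqrt\rho$ is the radius of the shell, and $\mu$ is the hyperbolic angle between the static slices on its two sides.

Several shells form an interacting system. Hájíček and Kouletsis [7, 8] classified all two-shell solutions, found regular charts on their phase space, and gave a formula for the Liouville form of any number of shells. They left open "whether a true Hamiltonian can be written down that contains the interaction at the crossing" [7]. Fiamberti and Menotti [9] derived a reduced two-shell action and recovered the DTR relation. Their action refers to a given order of the shells and retains time derivatives of the masses. Kijowski, Magli and Malafarina [10] gave a Hamiltonian for $n$ shells and suggested applying it to collisions. Strauss and Whiting [11] treated one crossing outside the horizons in the unreduced theory.

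To our knowledge, the global reduced phase space is not known for general $N$. Nor is a Hamiltonian known that covers all solutions and carries them through the crossings, even for $N=2$. We obtain both.

We set $G=c=1$ and use the phase space of [5, 8]. The Cauchy surface is $\mathbb R^3$, with metric $\Lambda^2dr^2+R^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$ and a regular centre. Shell $i$ has position $r_i>0$, momentum $p_i\neq0$ and direction $\eta_i=\operatorname{sgn}p_i$. There are $N_+$ outgoing and $N_-$ ingoing shells, with $N=N_++N_-\ge1$. Shells of equal direction have distinct positions and are numbered outwards. The pre-symplectic form is $\Omega=\delta\Theta$, where

$$\Theta=\sum_i p_i\,\delta r_i+\int_0^\infty(P_\Lambda\,\delta\Lambda+P_R\,\delta R)\,dr.\tag{2}$$

The fields are smooth up to each side of each shell. The functions $\Lambda$ and $R$ are continuous, and positive for $r>0$. For some $\epsilon>0$, we require the fall-off

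$$\Lambda-1,\ R'-1=O(r^{-1}),\quad R-r=O(1),\quad P_\Lambda=O(r^{-\epsilon}),\quad P_R=O(r^{-1-\epsilon}),\tag{3}$$

and the same for variations.

A *slice* of a space-time is a spherical hypersurface carrying such data. The exterior Schwarzschild time has a limit $t$ along it. As usual, two solutions of the constraints are *gauge equivalent* if they are induced on two slices of one space-time with the same $t$.

**Theorem 1.** *Let $N_+$ and $N_-$ be arbitrary.*

*(a) The development of any solution of the constraints has exactly one maximal slice for each $t\in\mathbb R$.*

*(b) Let $r$ be the isotropic radius on that slice, and put $z_i=\log r_i$, $c_i=r_ip_i$. These functions map the set of gauge classes bijectively onto*

$$\tilde{\mathcal P}=\{(z,c)\in\mathbb R^{2N}:\ \eta_ic_i>0,\ \ z_i<z_j\text{ if }i<j\text{ and }\eta_i=\eta_j\}.\tag{4}$$

*(c) Away from the walls $z_i=z_j$, we have $\Omega=\sum_i\delta c_i\wedge\delta z_i$.*

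*(d) The ADM mass $H(z,c)$ is continuous on $\tilde{\mathcal P}$ and smooth up to each side of the walls. Through every point there is exactly one continuous curve that meets the walls finitely often and otherwise solves Hamilton's equations. It exists for all $t\in\mathbb R$ and meets the walls at most $N_+N_-$ times. It is the Einstein evolution, including the DTR relation.*

Call a sphere a *throat* if $\nabla R=0$ on it, from at least one side.

**Theorem 2.** *The gauge classes whose development has no throat are parametrized bijectively by $\rho_i>0$ and $\mu_i$, with signs and ordering as in (4). In these variables*

$$\Omega=\tfrac12\sum_i\delta\mu_i\wedge\delta\rho_i,\qquad H=\tfrac12\int_0^\infty\Big[1-\exp\Big(-2\sum_{i:\ \sqrt{\rho_i}>x}|\mu_i|\Big)\Big]dx,\tag{5}$$

*and statement (d) holds again. This sector is the whole reduced phase space if and only if $N_+N_-=0$.*

Several of our tools are known. The maximal isotropic gauge goes back to ADM and York [12], and was applied to one massive shell in [13]. The maximal slices of the Kruskal plane were found in [14], and bounds of the type used in Section 4.4 appear in [15]. The reduction of $\Omega$ to boundary terms follows [16, 8].

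The Hamiltonian (5) is the shell analogue of the scalar-field Hamiltonian of [17]. We know [10] only from its abstract, and claim no priority for this expression at a fixed order of the shells. What Theorem 2 adds is its exact domain and its complete flow through the crossings.

Section 2 constructs the space-times, and Section 3 solves the constraints in the maximal gauge. Section 4 proves that this gauge is globally valid. Sections 5 and 6 give the canonical structure and the dynamics. Section 7 proves Theorem 2, and the Appendix treats the material variables of [1].

## 2. Spherical symmetry

### 2.1. Constraints

With $\Delta$ denoting the Dirac distribution, the constraints are [5, 8]

$$\begin{aligned}P_RR'-\Lambda P_\Lambda'&=\sum_i p_i\,\Delta(r-r_i),\\ \frac{\Lambda P_\Lambda^2}{2R^2}-\frac{P_RP_\Lambda}{R}+\Big(\frac{RR'}{\Lambda}\Big)'-\frac{R'^2}{2\Lambda}-\frac\Lambda2&=-\sum_i\frac{|p_i|}{\Lambda}\,\Delta(r-r_i).\end{aligned}\tag{6}$$

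We work in the two-dimensional space of symmetry orbits, where a slice is a curve. Let $s$ be its arc length from the centre, $\mathbf e$ its outward unit tangent and $\mathbf n$ its future unit normal. Put $\nu=\mathbf n(R)$ and $\nabla_{\mathbf e}\mathbf e=\kappa\mathbf n$, so that $P_\Lambda=-R\nu$ and $P_R=-\Lambda(\nu+R\kappa)$. Define $E_i=|p_i|/\Lambda(r_i)$ and

$$a=R_s+\nu,\qquad b=R_s-\nu,\qquad f=ab=1-2M/R.\tag{7}$$

The constraints become

$$\nu_s=\kappa R_s+\frac1R\sum_i\eta_iE_i\,\Delta(s-s_i),\qquad R_{ss}=\kappa\nu+\frac M{R^2}-\frac1R\sum_iE_i\,\Delta(s-s_i).\tag{8}$$

Thus $M$ is constant between shells. It vanishes near the centre and equals $H$ near infinity. Square brackets will denote the outer minus the inner value. At a shell,

$$[a]=0,\ \ [b]=-2E/R\ \ \text{(outgoing)};\qquad [b]=0,\ \ [a]=-2E/R\ \ \text{(ingoing)}.\tag{9}$$

Every interval except the central one has $M>0$. Indeed, if $M\le0$, then $a$ and $b$ have a fixed common sign. If it is positive, (9) shows that every interval further in has $M<0$ and the same sign, which is false at the centre. If it is negative, the same argument applies outwards and contradicts $R_s\to1$.

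### 2.2. Tailoring the space-time

Write the Kruskal plane of mass $M>0$ as

$$g=h\,dX\,dY,\qquad h=\frac{32M^3}{R}e^{-R/2M},\qquad XY=\Big(\frac R{2M}-1\Big)e^{R/2M}>-1.\tag{10}$$

Both $X$ and $Y$ increase along outward spacelike curves, and outgoing rays have constant $X$. A frame is specified by a number $\chi$, through $\mathbf e+\mathbf n=2h^{-1/2}e^{\chi}\partial_Y$ and $\mathbf e-\mathbf n=2h^{-1/2}e^{-\chi}\partial_X$. Then

$$a=\frac{\sqrt h\,e^{\chi}X}{4M},\quad b=\frac{\sqrt h\,e^{-\chi}Y}{4M},\quad aX_s=\frac X{4M},\quad bY_s=\frac Y{4M},\quad \chi_s=\kappa-\frac\nu2\,\partial_R\log h.\tag{11}$$

In the flat region we use $X=R-T$ and $Y=R+T$, where $T$ is Minkowski time.

The field equations require vacuum off the shells and a continuous metric, also at crossings. Each shell is a null geodesic with a parallel momentum, as seen from either side [5, 7, 8]. We solve them as follows.

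Embed each shell-free interval of the data in its Kruskal or Minkowski plane. Draw the ray of each shell in the two adjacent planes, and identify the two copies by affine parameter and parallel frames. The vacuum equations give $\nabla\nabla R=(M/R^2)g$. For a parallel frame along an outgoing ray with tangent $\ell=\mathbf e+\mathbf n$, this means

$$\ell(R)=a,\qquad \ell(a)=0,\qquad \ell(Rb)=1.$$

Hence $R$ matches and (9) persists along the whole ray. Ingoing rays are analogous.

When two rays meet at $R>0$, in the future or the past, continue them through the meeting point and insert a new Kruskal region between them. Use a common frame at that point. If the inner and outer regions carry the values $(a_1,b_1)$ and $(a_2,b_2)$, then (9) forces $(a_2,b_1)$ in the future region and $(a_1,b_2)$ in the past one. This is the DTR relation,

$$f_{\rm future}\,f_{\rm past}=f_{\rm inner}\,f_{\rm outer}.\tag{12}$$

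If two shells coincide in the data, we insert both regions at once.

The new mass is positive. Since $a_2<a_1$ and $b_2<b_1$, the product $a_2b_1$ is either non-positive, or less than $a_1b_1\le1$, or less than $a_2b_2<1$. The same holds for $a_1b_2$.

Each pair of opposite shells crosses at most once, so the process ends after at most $N_+N_-$ steps. The resulting *development* $Q$ consists of finitely many *cells*. Each cell is the whole part of its plane cut out by at most four bounds $X_-\le X\le X_+$, $Y_-\le Y\le Y_+$. Every finite bound is a piece of a shell, called an *edge*. Exactly one cell is flat. Exactly one, the *exterior* cell, has neither upper bound. We write $m>0$ and $\bar m$ for the least and greatest masses of the non-flat cells.

A causal curve crosses each shell at most once. In a cell inserted to the future, the past of a point is a compact rectangle. In an original cell, the part of that past lying above the initial slice is compact. Together with the time-reversed statements, this shows that the initial slice is a Cauchy curve.

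Each step of the construction is forced, and no free edge remains. Starting from any other slice of $Q$ therefore reproduces $Q$.

## 3. Solution of the constraint equations

A slice is maximal if $\kappa=-2\nu/R$, or equivalently $\Lambda P_\Lambda+RP_R=0$. Put $c_i=\eta_iE_iR(s_i)$. With regularity at the centre, (7) and (8) give

$$R^2\nu=C:=\sum_{s_i<s}c_i,\qquad R_s^2=W(R):=1-\frac{2M}R+\frac{C^2}{R^4},\tag{13}$$

$$2RR_{ss}+R_s^2-1=-3\nu^2-2\sum_iE_i\,\Delta(s-s_i).\tag{14}$$

Define the isotropic radius $r=e^z$ by $dz=ds/R$, with $R/r\to1$ at infinity. Then $\Lambda=R/r$ and $c_i=r_ip_i$. For $w=\sqrt R$, equation (14) reads

$$w-4w_{zz}=\sigma(w):=3C^2w^{-7}+2\sum_i|c_i|\,w^{-3}\Delta(z-z_i).\tag{15}$$

The boundary conditions give $v:=w-e^{z/2}\in H^1(\mathbb R)$.

*For every $(z,c)\in\tilde{\mathcal P}$, this problem has exactly one positive solution.* To prove existence, consider

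$$I[v]=\int\big(2v_z^2+\tfrac12v^2+\tfrac12C^2w^{-6}\big)dz+\sum_i|c_i|\,w(z_i)^{-2}$$

on the cone $v\ge0$ in $H^1$. It is finite because $C$ vanishes near $z=-\infty$. It is also continuous, convex and coercive, so it has a minimizer.

Non-negative variations give $v-4v_{zz}\ge\sigma(w)$. The Green function $\frac14e^{-|z|/2}$ is positive, so $v>0$ everywhere. Compactly supported variations of either sign are then allowed, and they yield (15).

For uniqueness, let $u=w_1-w_2$ be the difference of two positive solutions. Since $\sigma$ decreases with $w$,

$$\int(4u_z^2+u^2)\,dz=\int u\,\big(\sigma(w_1)-\sigma(w_2)\big)\,dz\le0.$$

The Green representation shows that $w=Ae^{z/2}$ inside the first shell, which is a regular flat centre. At infinity it gives $w=e^{z/2}\big(1+H/2r+O(r^{-2})\big)$, so that (3) holds, with

$$H(z,c)=\sum_i\frac{|c_i|\,e^{z_i/2}}{w(z_i)^3}+\frac32\int\frac{C^2e^{z/2}}{w^7}\,dz.\tag{16}$$

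Between shells, (13) reduces the solution to the elliptic integral $z=\pm\int R\,dR/\sqrt{R^4-2MR^3+C^2}$.

To see how $H$ depends on $(z,c)$, fix the order of the shells and integrate (15) outwards from $Ae^{z/2}$. The result is smooth in $A$, the $c_i$ and the $z_i$, also when some gaps vanish. So is $B=\lim_{z\to\infty}e^{-z/2}w$, because at a distant point $(z_0,R_0)$

$$\log B^2=\log R_0-z_0+\int_{R_0}^\infty\big(1-W^{-1/2}\big)\frac{dR}R.$$

The function $y=\partial_Aw$ starts as $e^{z/2}$ and solves $4y_{zz}=(1-\partial_w\sigma)y$, where $\partial_w\sigma\le0$. Hence $y\ge e^{z/2}$ and $\partial_AB\ge1$. By the implicit function theorem, the condition $B=1$ makes $A$ and $H$ smooth up to the walls. On a wall the two orders give the same equation (15), so $H$ is continuous.

## 4. Global validity of the gauge

Fix a development $Q$. Its centre is an interval $(T_-,T_+)$ of Minkowski time. By (13), a maximal curve from the centre has constant $T$ in the flat cell. Continue it as far as possible by $\kappa=-2\nu/R$, with a continuous tangent, and call it $\gamma_T$. It crosses the edges transversally, so its compact pieces depend continuously on $T$.

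Let $\mathcal G$ be the set of $T$ for which $\gamma_T$ reaches spatial infinity. We must prove that $t:\mathcal G\to\mathbb R$ is a bijection.

### 4.1. How a maximal curve can end

The curve crosses each shell at most once, so it has a last cell, which is not flat. By (11), it can be continued there while $R$ stays in a compact subset of $(0,\infty)$. It obeys $R_s^2=W$ and $R_{ss}=W'/2$. The function $W$ has at most one critical point, a minimum, and its only possible double zero is $3M/2$. This leaves three cases:

1. $R\to0$ and $R_s\to-\infty$ at finite $s$.
2. $R\to3M/2$ as $s\to\infty$.
3. $R\to\infty$.

In case 3, equation (11) gives $X,Y\to\infty$. The last cell is then the exterior one, $\gamma_T$ is a slice, and $T\in\mathcal G$. The set $\mathcal G$ is open, since it suffices to reach $R>2H$ with $R_s>0$ in that cell.

In cases 1 and 2 the curve ends in the region $a<0<b$ or in the region $b<0<a$. We call it *black* or *white*, respectively.

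Put $q=R(R_s^2-1)$. By (14), $q_s=-3\nu^2R_s$ between shells, and $R_s$ jumps only downwards. Two facts follow.

- We always have $R_s\le1$. Otherwise $q$ would grow from zero on an interval where $R_s>1$, on which it is non-increasing.
- If $R_s<-1$ anywhere, then $q$ is positive and non-decreasing from there on. The inequality persists, and case 1 occurs.

### 4.2. Existence of one maximal slice

Suppose first that the flat cell has only one edge. Then $R$ is unbounded on that edge. Choose $\gamma_T$ to leave the cell at a radius greater than $2\bar m$ and than all crossing radii. As long as $a,b>0$, the radius increases, so $ab>0$ on both sides of every shell. Only one of $a,b$ jumps at a time, so both remain positive. Hence $T\in\mathcal G$.

Now suppose that the flat cell has two edges, so that $T_\pm$ are finite. Assume that $\mathcal G$ is empty. We show that the black and white values of $T$ both form non-empty open sets, which is impossible on an interval.

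In the non-flat part of $Q$, the set $R<m$ has $ab<0$. Since only one factor jumps at an edge, the signs of $a$ and $b$ are constant on each of its components. Once a curve has $R<m$ and $R_s<-1$, it stays in one component, and its colour is decided. This is an open condition, and it covers case 1.

For $T$ close to $T_+$, the curve leaves the flat cell through the ingoing edge at $R=T_+-T$. Just outside it has $b=1$ and $R_s=1-M/R<-1$, so it is black. Similarly, it is white for $T$ close to $T_-$.

It remains to treat case 2. For a black curve, (11) gives $Y\to\infty$ in the last cell. We use the following observation.

*If $Y$ is unbounded above in a non-flat cell, then an outward spacelike curve that reaches sufficiently large $Y$ there has $Y>0$ in all later cells.*

For the exterior cell there is nothing to prove. Any other such cell can be left outwards only through an edge $X=X_+$, and $XY>-1$ forces $X_+\ge0$. That edge is a future-complete null ray. Hence $Y\to\infty$ along it in the next cell too. Induction on the number of remaining shells proves the observation.

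White curves end at $Y<0$. The neighbours of a black curve of case 2 are therefore not white, and by our assumption they are black. Time reversal gives the same conclusion for white curves. This is the required contradiction, so $\mathcal G\neq\emptyset$.

### 4.3. Uniqueness

Let $J\mathbf n$ be the normal part of $\partial_T\gamma_T$. Then $J=1$ in the flat cell, and

$$(R^2J_s)_s=\Big(6\nu^2+2\sum_iE_i\,\Delta(s-s_i)\Big)J.\tag{17}$$

Between shells this is the usual maximal lapse equation, since $K_{kl}K^{kl}=6\nu^2/R^2$.

To find the jump, note that the intersection with a shell moves with velocity $J(\mathbf n+\eta\mathbf e)$. Relative to parallel transport, the tangent $\mathbf e$ then turns at the rate $J_s+\eta\kappa J$. This rate is the same on both sides. As $[\kappa]=-2\eta E/R^2$, we obtain $[J_s]=2EJ/R^2$.

By (17), $J$ is non-decreasing and at least 1. If $\gamma_T$ passes through a crossing, the same holds for the one-sided derivatives, and neighbouring curves miss that crossing.

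For $T\in\mathcal G$, let $\bar t$ be the Schwarzschild time in the exterior cell. Far out we have $J=R_s\,\partial_T\bar t\,|_R$ and $d\bar t/dR=C/(R^2f\sqrt W)$. Letting $R\to\infty$ gives

$$dt/dT=J(\infty)\ge1.$$

Uniqueness thus follows if $\mathcal G$ is an interval.

Choose a timelike vector field on $Q$ tangent to the centre. Its flow from the initial Cauchy curve gives coordinates $(r,\tau)$. Each $\gamma_T$ is a graph $\tau=\tau_T(r)$ over an interval $[0,r_T)$. The endpoint $r_T$ is lower semicontinuous in $T$ and is infinite on $\mathcal G$.

Let $T_1<T_2$ lie in $\mathcal G$, and let $r_*$ be the minimum of $r_T$ over $[T_1,T_2]$. Since $J>0$,

$$\tau_{T_1}(r)\le\tau_T(r)\le\tau_{T_2}(r)\qquad(r<r_*,\ \ T_1\le T\le T_2).$$

If $r_*$ were finite, a minimizing curve would stay in a compact subset of $Q$. None of the cases 1–3 allows this. Every intermediate curve therefore runs to spatial infinity between $\gamma_{T_1}$ and $\gamma_{T_2}$. Hence $\mathcal G$ is an interval, its slices are disjoint, and $t$ is strictly increasing on it.

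### 4.4. Completeness

On a maximal slice we have $|R_s|\le1$ by Section 4.1. Hence $\nu^2=R_s^2-f\le2M/R$.

Next we bound $R$ from below. Just outside the flat cell we have $a,b\le1$ and $a+b\ge-2$. Therefore

$$2M/R=1-ab\le(1-a)+(1-b)\le4,$$

so $R\ge m/2$ there. A later local minimum of $R$ cannot lie on a shell, where $R_s$ jumps down. At a minimum in vacuum, $0\le R_{ss}=(2R-3M)/R^2$. Thus $R\ge m/2$ everywhere outside the flat cell. Inside it $\nu=0$. On all maximal slices of $Q$, then,

$$|\nu|/R\le K:=4\sqrt{\bar m/m^3}.$$

The lapse of the foliation by $t$ is $\alpha=J/J(\infty)\le1$. Along its normal lines, $\log R$ changes at the rate $\alpha\nu/R$. The logarithm of the radial line element changes at the rate $-2\alpha\nu/R$. Consequently,

$$\inf_{\text{slice }t}\frac Rs\ \ge\ e^{-3K|t-t_1|}\inf_{\text{slice }t_1}\frac Rs\ >0.$$

Suppose that $t$ stays bounded as $T\to T^*=\sup\mathcal G$. Then $T^*$ is finite, because $dT/dt\le1$. Also $T^*<T_+$, because the radius at which a slice leaves the flat cell lies between $m/2$ and $T_+-T$.

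The uniform lower bound on $R/s$ passes to $\gamma_{T^*}$ by continuity, and it excludes cases 1 and 2. So $T^*\in\mathcal G$, which contradicts openness. The lower end of $\mathcal G$ is treated in the same way. This proves Theorem 1(a).

Each gauge class thus contains exactly one set of maximal isotropic data. By Section 3, these data correspond bijectively to the points of $\tilde{\mathcal P}$. This proves Theorem 1(b).

## 5. Canonical structure of the reduced phase space

### 5.1. Reduction to boundary terms

Consider a smooth family of solutions of the constraints with distinct shell positions. By the first constraint in (6), $\Theta$ is unchanged by parameter-dependent radial diffeomorphisms of compact support. We may therefore keep the $r_i$ fixed.

Where $a,b>0$, put $\psi=\frac12\log(a/b)$, and let $\bar t=2M\log(Y/X)$ be the local Schwarzschild time. Equations (7), (8) and (11) give

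$$\bar t_s=\frac\nu f,\qquad \psi_s=\kappa-\frac{M\nu}{R^2f},\qquad R(R_s\delta\psi-\delta\nu)=\frac\nu f\Big(\delta M-\frac MR\,\delta R\Big).$$

Substituting these relations, one finds

$$P_\Lambda\delta\Lambda+P_R\delta R=\delta(\Lambda P_\Lambda+RR'\psi)-(R\psi\,\delta R)'-\bar t'\,\delta M.\tag{18}$$

Its exterior derivative is

$$\delta P_\Lambda\wedge\delta\Lambda+\delta P_R\wedge\delta R=-\omega',\qquad \omega:=\delta\psi\wedge R\,\delta R+\delta\bar t\wedge\delta M.\tag{19}$$

This also holds in the flat cell, with $M\equiv0$. For $M>0$ we have $\psi=\chi-\bar t/4M$, and so

$$\omega=\delta\Big(\chi R\,\delta R+\tfrac12M(R+2M)e^{-R/2M}(X\delta Y-Y\delta X)\Big).\tag{20}$$

This form is analytic on the whole Kruskal plane. Both sides of the first equation in (19) are thus analytic in $(M,X,Y,\chi,\Lambda,\kappa)$. The equation therefore holds everywhere, including horizons and throats.

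The form $\omega$ vanishes at the centre, and by (3) it tends to $\delta t\wedge\delta H$ at infinity. Integrating (19) gives

$$\Omega-\delta H\wedge\delta t=\sum_i[\omega]_i.\tag{21}$$

### 5.2. Gauge invariance

*The right-hand side of (21) depends only on the family of space-times with their exterior clocks, and not on the slices.* There are three points to check.

First, a change of the frame at a shell adds the same function to $\chi$ on both sides. Since $R$ is continuous, $[\omega]$ is unchanged.

Second, $[\omega]$ does not depend on the point chosen on an edge. On an outgoing edge with $ab\neq0$ on both sides, write

$$\psi=\log|a|-\tfrac12\log|f|,\qquad \bar t=u+R+2M\log|R/2M-1|,\qquad u=-4M\log|X|.$$

The terms in $\delta R\wedge\delta M$ cancel, leaving $\omega=\delta\log|a|\wedge R\,\delta R+\delta u\wedge\delta M$. Since $a$ and $R$ are continuous, $[\omega]=[\delta u\wedge\delta M]$, as in [8]. This is constant along the edge. The excluded configurations are limits of these, so (20) extends the conclusion to them. Ingoing edges are analogous.

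Third, evaluate the four edges at a crossing in the common frame. The two past edges contribute $\omega_{\rm outer}-\omega_{\rm inner}$ in total, and so do the two future edges. The sums for two slices differ by one such difference for each crossing between them. Hence they are equal.

We may now compute $\Omega$ on the maximal slice with the same $t$. There $\Lambda=R/r$, so

$$P_\Lambda\delta\Lambda+P_R\delta R=(\Lambda P_\Lambda+RP_R)\,\delta R/R=0.$$

Only $\sum_ip_i\delta r_i=\sum_ic_i\delta z_i$ remains in (2). This proves Theorem 1(c).

The same argument shows that the variables $(z,c)$ taken at two different times, both off the walls, are related by a smooth canonical transformation. A point on a wall is therefore a regular point of the chart taken at a slightly different time.

## 6. Dynamics. Reconstruction of the geometry

The maximal slices of a development define a continuous curve $(z(t),c(t))$ for all $t\in\mathbb R$. They are disjoint, so each crossing lies on at most one of them. The curve thus meets the walls at most $N_+N_-$ times.

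Near any other time $t_0$, label the developments by their maximal data at $t_0$, and regard $t$ as one more parameter. Then $(z,c,t)$ are local coordinates, and (21) reads

$$\sum_i\delta c_i\wedge\delta z_i-\delta H\wedge\delta t=\sum_i[\omega]_i.$$

By Section 5.2, the right-hand side annihilates the vector that advances $t$ within a fixed space-time. Contracting with this vector gives

$$\dot z_i=\frac{\partial H}{\partial c_i},\qquad \dot c_i=-\frac{\partial H}{\partial z_i}.\tag{22}$$

Conversely, off the walls any solution of (22) agrees with such a curve, by uniqueness for smooth differential equations. A point on a wall determines its development by Theorem 1(b), so the continuation through the wall is also unique. This completes the proof of Theorem 1.

No separate collision rule is needed. The variables $z_i$ and $c_i$ are continuous at a wall. The jumps (9), of size $2|c_i|/R^2$, merely change their order, and this is (12).

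The metric and extrinsic curvature of each slice follow from (13) and (15), and the lapse follows from (17). The slices avoid the singularities, but each one determines the whole of $Q$ by Section 2.2.

## 7. Transition from maximal to static slices

Suppose that $Q$ has no throat. Start at infinity at any time $t$, and follow a static line $\bar t=\text{const}$ inwards in each cell. In a non-flat cell the line must meet an edge before it reaches $X=Y=0$. By (9), $a$ and $b$ remain positive across that edge. We therefore reach the centre along a broken static curve that crosses every shell once. These curves are integral curves of $\nabla R$, transversal to the edges, so they are disjoint for different $t$.

Let $R_i$ be the radii of the shells on this curve. Define $\rho_i=R_i^2$ and $\mu_i=[\psi]_i$. As in [1], $\mu_i$ is the hyperbolic angle between the two static slices. By (9), $\eta_i\mu_i>0$, and $f$ is multiplied by $e^{-2|\mu_i|}$ across the shell. Number the shells temporarily by increasing radius. Then

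$$R_i-2M_i=e^{-2|\mu_i|}(R_i-2M_{i-1}),\qquad M_0=0.\tag{23}$$

The solution of this recursion is

$$H=M_N=\frac12\sum_iR_i\big(1-e^{-2|\mu_i|}\big)\exp\Big(-2\sum_{j>i}|\mu_j|\Big).\tag{24}$$

Summation by parts turns (24) into the order-independent expression in (5).

Conversely, any admissible $(\rho,\mu)$ defines masses with $2M_i<R_i$ through (23). Glue the corresponding static segments and round off the corners. This gives data with $a,b>0$, and hence a uniquely determined development.

This development has no throat. Every point to the future of the slice lies on an ingoing ray issuing from it. In a parallel frame, $b$ is constant along that ray in vacuum and increases at shells, so $b>0$. In the same way, $a>0$ to the past. The parametrization is therefore bijective.

By Section 5.2, we may evaluate the right-hand side of (21) at the corners of the broken curve. The terms $\delta\bar t\wedge\delta M$ cancel between the two ends of each inner segment. The exterior segment leaves $\delta t\wedge\delta H$. Hence

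$$\sum_i[\omega]_i=\tfrac12\sum_i\delta\mu_i\wedge\delta\rho_i-\delta H\wedge\delta t,$$

which proves (5).

At a crossing, $|\mu|$ equals $\frac12\log(b_1/b_2)$ for the outgoing shell and $\frac12\log(a_1/a_2)$ for the ingoing one, both before and after. Thus $(\rho,\mu)$ is continuous in $t$. The argument of Section 6 now gives statement (d), with

$$\tfrac12\dot\rho_i=\frac{\partial H}{\partial\mu_i},\qquad \tfrac12\dot\mu_i=-\frac{\partial H}{\partial\rho_i}.$$

For one outgoing shell we recover (1).

If all shells are ingoing, $b$ is continuous across every edge. By induction from the flat cell, $Y_->0$ in every other cell, so there is no throat. The outgoing case is its time reverse.

If both directions occur, throats do appear. Take two shells with $r_1=r_2$ and $c_1=-c_2=c>0$. Then $C\equiv0$, and $w=\sqrt r\,(1+H/2r)$ outside the shells. Equation (16) becomes

$$H\,(1+H/2r_1)^3=2c/r_1.$$

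For $c>8r_1^2$ this gives $H>2r_1$, so the throat $r=H/2$ lies outside both shells. This is the doubly bound case of [7]. Further shells of small energy can be added far outside without affecting the throat. Theorem 2 follows.

## 8. Conclusions

The one-shell reduction of [1] extends to every finite system of light-like shells with a regular centre and one asymptotically flat end. The set (4) contains every gauge class exactly once, including those with shells on horizons, in trapped regions or behind throats. The single function (16) generates a complete flow and contains the interaction at the crossings, which answers the question of [7] for all $N$.

The radius and hyperbolic angle of [1] cover precisely the space-times without a throat, and there the Hamiltonian is the elementary function (5). On the full phase space it is given through the unique solution of (15), and we claim no elementary expression for it. The quantization of either Hamiltonian remains to be studied.

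## Appendix. Material variables

In [1] a shell may carry fields $y^K$. They do not enter the constraints, and they add $4\pi\rho F$ to $\Theta$. Here $\rho$ is the squared area radius of the shell, $F=F_K(y)\,\delta y^K$, and $\delta F$ is non-degenerate. Such fields decouple for any number of shells and any even number of components.

Define a vector field $Z$ by $\iota_Z\delta F=F$, and let $\Phi_\lambda$ be its flow. Then $F(Z)=0$ and $\Phi_\lambda^*F=e^\lambda F$. For a constant $\rho_0$, put $\zeta=\Phi_{\log(\rho/\rho_0)}(y)$. The term in $\delta\rho$ drops out because $F(Z)=0$, and we obtain

$$\rho\,F_K(y)\,\delta y^K=\rho_0\,F_K(\zeta)\,\delta\zeta^K.$$

Each shell thus adds an independent symplectic factor, and its variables $\zeta$ are constants of motion. This holds locally for every such $F$, and globally when $Z$ is complete. The latter is the case for the Dirac-type model of [1], where $\zeta=\sqrt{\rho/\rho_0}\;y$.
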